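# Maximal regularity for non-autonomous functionals without ellipticity or isotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hästö and Ok proved that local minimizers of $\int\varphi(x,|Du|)\,dx$ are $C^{0,\alpha}$ for all $\alpha<1$ under their condition (VA1), and $C^{1,\alpha}$ if the modulus in (VA1) is a power. Their theorem and its later extensions assume pointwise uniform ellipticity. We prove the first conclusion without ellipticity, convexity, differentiability or radial structure. For bounded minimizers, the growth may also be fully anisotropic, with no restriction on $q/p$. For Hölder dependence on $x$ we prove Lipschitz regularity, assuming only that $F(x,\cdot)^{1/\kappa}$ is convex for some $\kappa>1$. This fails for $\kappa=1$. Gradient Hölder continuity then requires ellipticity only on bounded sets of gradients.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$. A scalar function $u\in W^{1,1}_{\rm loc}(\Omega)$ is a *local minimizer* if $F(\cdot,Du)\in L^1_{\rm loc}$ and
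$$\int_{\operatorname{supp}\psi}F(x,Du)\,dx\le\int_{\operatorname{supp}\psi}F(x,Du+D\psi)\,dx$$
for every compactly supported $\psi\in W^{1,1}(\Omega)$. We write $\langle f\rangle_E$ for averages and $\operatorname{osc}$ for essential oscillation. The functions $\varphi_B^+(t)$ and $\varphi_B^-(t)$ are the supremum and infimum of $\varphi(\cdot,t)$ over $B$.

### 1.1 Known results

Hästö and Ok [HO1] consider $F=\varphi(x,|z|)$, where $\varphi_t(x,1)\approx1$, $\varphi_t/t^{p-1}$ is nondecreasing and $\varphi_t/t^{q-1}$ is nonincreasing. They assume
$$\varphi^+_{B_r}(t)\le(1+\omega(r))\varphi^-_{B_r}(t)\quad\text{when }\varphi^-_{B_r}(t)\in[\omega(r),|B_r|^{-1}],\tag{VA1}$$
with $\omega(0+)=0$, or a weaker form (wVA1) with upper endpoint $|B_r|^{-1+\varepsilon}$. They prove that $u\in C^{0,\alpha}_{\rm loc}$ for all $\alpha<1$, and that $u\in C^{1,\alpha}_{\rm loc}$ for some $\alpha$ if $\omega(r)\lesssim r^\beta$.

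The strongest related results that I know are the following.

* The theorem was extended to non-radial integrands [HO2], to a priori bounded or Hölder continuous solutions [HO3], and to mean oscillation conditions [HLO]. These papers require all eigenvalues of $D_z^2F(x,z)$ to be comparable.
* Under standard $p$-growth, differentiability [CFP] and convexity [FFM, CM] can be dropped, provided $F$ is uniformly convex at infinity.
* Ok [Ok] recently removed ellipticity for *autonomous, radial, convex* integrands, also for systems. He obtains $W^{1,s}_{\rm loc}$ for all $s<\infty$, and Lipschitz continuity if $\varphi'(t)/t^{p-1}$ is nondecreasing.
* The nonuniformly elliptic Schauder theory of De Filippis and Mingione [DM] allows eigenvalues between $|z|^{p-2}$ and $|z|^{q-2}$ when $q/p<1+\beta/n$.
* For degenerate or strongly anisotropic problems, Lipschitz estimates are known for orthotropic structures modelled on $\sum|z_i|^{p_i}$ or $\sum\varphi(|z_i|)$ [Li2, De, BBLV, BB, BBL, LOS].

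### 1.2 New results

Fix $1<p\le q<\infty$ and $L\ge1$. Let $\mathcal C$ be the class of even convex functions $\Phi:\mathbb R^n\to[0,\infty)$, positive away from $0$, such that
$$t^p\Phi(z)\le\Phi(tz)\le t^q\Phi(z)\qquad(t\ge1).$$
They satisfy $\Phi(z\pm\zeta)\le2^q(\Phi(z)+\Phi(\zeta))$. Integrands are always measurable in $x$ and continuous in $z$. Our basic assumption concerns only the size of $F$.

**(F)** $L^{-1}\Phi\le F\le L\Phi$, where $\Phi(x,\cdot)\in\mathcal C$ and $L^{-1}\le\Phi(x,z)\le L$ for $|z|=1$.

We use either of two continuity conditions.

**(C1)** *Isotropic growth.* Here $\Phi(x,z)=\varphi(x,|z|)$, and $\varphi$ satisfies (A1): $\varphi_B^+(t)\le L\varphi_B^-(t)$ for balls $B\Subset\Omega$ with $\varphi_B^-(t)\in[1,|B|^{-1}]$. Moreover, for each $\varepsilon\in(0,1)$, uniformly as $|B|\to0$,
$$\frac1{|B|^2}\int_B\int_B\ \sup_{\varphi_B^-(|z|)\le|B|^{-1+\varepsilon}}\frac{|F(x,z)-F(y,z)|}{1+\varphi_B^-(|z|)}\,dx\,dy\to0.$$

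**(C2)** *Anisotropic growth.* Here $u\in L^\infty_{\rm loc}$. For each $A\ge1$ there is $\omega_A$ with $\omega_A(0+)=0$ such that, for $x\ne y$,
$$|F(x,z)-F(y,z)|\le\omega_A(|x-y|)(1+F(x,z))\quad\text{when }F(x,z)\le A\min_{\zeta\cdot(y-x)=1}F(x,\zeta).$$

For isotropic growth, the range in (C2) is $|z|\lesssim|x-y|^{-1}$, the usual one for bounded minimizers.

**Theorem A.** *Let $u$ be a local minimizer. Assume (F), and (C1) or (C2). Then $u\in C^{0,\alpha}_{\rm loc}(\Omega)$ for every $\alpha\in(0,1)$.*

**Theorem B.** *Assume in addition that, for some $\beta\in(0,1]$, $m,L'\ge1$ and $\kappa>1$,*

* **(H)** $|F(x,z)-F(y,z)|\le L'|x-y|^\beta(1+|z|)^m$ *for all $x,y,z$;*
* **(P)** $F(x,\cdot)^{1/\kappa}$ *is convex for every $x$.*

*Then $u$ is locally Lipschitz.*

**Theorem C.** *Assume further that $F(x,\cdot)\in C^{1,1}_{\rm loc}(\mathbb R^n\setminus\{0\})$, and that for every $\Lambda$ there is $E_\Lambda\ge1$ with*
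$$E_\Lambda^{-1}\frac{F(x,z)}{|z|^2}I\le D_z^2F(x,z)\le E_\Lambda\frac{F(x,z)}{|z|^2}I\quad\text{for all }x\text{ and a.e. }|z|\le\Lambda.\tag{E}$$
*Then $Du$ is Hölder continuous on every $\Omega'\Subset\Omega$. If $\sup_\Lambda E_\Lambda<\infty$, the exponent depends only on $n,p,q,L,\beta$ and this supremum.*

**Theorem D.** *Theorem B is false for $\kappa=1$, even if $n=2$ and $|z|^2\le F\le3|z|^2$.*

Boundedness cannot be omitted from (C2), since $\sum_{i<n}z_i^2+\frac12z_n^4$ has unbounded local minimizers in high dimensions [Gia].

**The theorem of [HO1] is a special case.** All statements are local, and (F) holds with $\Phi=F$. Both (VA1) and (wVA1) give (A1) [HO1, Remark 4.2] and
$$\varphi^+_{B_r}-\varphi^-_{B_r}\le3\omega(r)(1+\varphi^-_{B_r})\quad\text{when }\varphi^-_{B_r}\le|B_r|^{-1+\varepsilon}.$$
This gives (C1). If $\omega(r)\lesssim r^\beta$, it also gives (H) in this range. Outside the range $|z|\gtrsim r^{-n(1-\varepsilon)/q}$, so (H) with a large $m$ follows from $F\lesssim|z|^q$. Finally, $t^2\varphi_{tt}\approx t\varphi_t\approx\varphi$ a.e. This gives (E) with bounded $E_\Lambda$. It also gives $\varphi\varphi_{tt}\ge c\varphi_t^2$, which is (P).

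To my knowledge, the following cases are already new.

1. If $F=F(z)$ is *any* continuous function comparable to $|z|^p$, local minimizers are $C^{0,\alpha}_{\rm loc}$ for all $\alpha<1$.
2. Let $F=\|z\|_x^p$, where the $\|\cdot\|_x$ are *arbitrary* norms, crystalline ones included, depending Hölder continuously on $x$. Then local minimizers are locally Lipschitz.
3. Let $F=\sum_ia_i(x)|z_i|^{p_i(x)}$ with Hölder continuous $a_i>0$ and $p_i>1$. Then bounded local minimizers are locally Lipschitz, with no relation among the exponents. Here (P) holds locally with $\kappa=\inf_{i,x}p_i(x)$, because $F^{1/\kappa}$ is an $\ell^\kappa$-norm of nonnegative convex functions.

Theorem C places no restriction on the growth of the ellipticity ratio as $|z|\to\infty$. The results do not cover systems or non-variational equations.

**Method.** Theorem A is reduced by blow-up to a Liouville theorem, following the scheme of Simon [Si]. Theorem B uses two-point estimates, in the spirit of Ishii and Lions [IL], and comparison with cones, as in [CEG]. The new step in both proofs compares a minimizer with its translates, only where the two differ by more than a threshold. Each comparison gains one power of the scale, and finitely many repetitions suffice.

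## 2. Two lemmas

Put $g(t)=t^p+t^q$. The first lemma is De Giorgi's argument for bounded functions.

**Lemma 1.** *Let $L^{-1}\Psi\le f\le L\Psi$ on $B_{2R}\times\mathbb R^n$, where $\Psi(y,\cdot)\in\mathcal C$ and $M^{-1}\le\Psi(y,z)\le M$ for $|z|=1$. Let $v$ be a local minimizer for $f$ with $\operatorname{osc}_{B_{2R}}v\le M'$.*

*(a) $\langle\Psi(\cdot,Dv)\rangle_{B_R}\le CMg(M'/R)$, with $C=C(n,p,q,L)$.*

*(b) If $\operatorname{osc}_{B_R}v\ge\delta>0$, then $\inf_{k\in\mathbb R}\langle|v-k|\rangle_{B_{2R}}\ge\delta'$, where $\delta'>0$ depends only on $\delta,R,M,M',n,p,q,L$.*

*Proof.* Let $s<t<2R$ and let $\eta$ be a cutoff between $B_s$ and $B_t$. Comparison with $v-\eta(v-k)_+$ gives
$$\int_{B_s\cap\{v>k\}}\Psi(y,Dv)\le C\int_{(B_t\setminus B_s)\cap\{v>k\}}\Psi(y,Dv)+CM\int_{B_t}g\Big(\frac{(v-k)_+}{t-s}\Big).$$
Hole filling and the standard iteration lemma [Giu, Lemma 6.1] remove the first term on the right. Taking $k=\operatorname{ess\,inf}v$ proves (a).

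For (b), we may assume that $k$ lies between the essential bounds of $v$. Put
$$k_i=k+\tfrac\delta3(1-2^{-i-1}),\qquad R_i=R(1+2^{-i-1}),\qquad Y_i=|B_{R_i}\cap\{v>k_i\}|.$$
Let $\eta_i$ be a cutoff between $B_{R_{i+1}}$ and $B_{(R_i+R_{i+1})/2}$. Since $|z|^p\le1+M\Psi(y,z)$ and $(v-k_i)_+\le M'$, the estimate just proved gives
$$\int|D(\eta_i(v-k_i)_+)|^p\le C2^{iq}Y_i.$$
Hölder's inequality and the embedding $W_0^{1,1}\subset L^{n/(n-1)}$ yield $Y_{i+1}\le C^{i+1}Y_i^{n/(n-1)}$. Also $Y_0\le6\delta^{-1}\int_{B_{2R}}|v-k|$.

If this integral is small enough, then $Y_i\to0$, so $v\le k+\delta/3$ in $B_R$. Likewise $v\ge k-\delta/3$ there. This contradicts $\operatorname{osc}_{B_R}v\ge\delta$. ∎

For a convex function $G$ define
$$\Delta(\xi,\zeta)=G(\xi)+G(\zeta)-2G\Big(\frac{\xi+\zeta}2\Big)\ge0.$$

**Lemma 2.** *Let $G=G(z)$ be convex and satisfy (F). Let $w_1,w_2\in W^{1,1}_{\rm loc}$ and $d=(w_2-w_1)_+$. Let $\eta$ be Lipschitz, with $0\le\eta\le1$ and $d|D\eta|\le1$. Put $\psi=\eta d/2$. Then, a.e.,*
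$$\begin{aligned}\eta\mathbf 1_{\{d>0\}}\Delta(Dw_1,Dw_2)\le{}&[G(Dw_1)-G(Dw_1+D\psi)]+[G(Dw_2)-G(Dw_2-D\psi)]\\&+Cd|D\eta|\big(1+G(Dw_1)+G(Dw_2)\big).\end{aligned}$$

*Proof.* Both sides vanish a.e. on $\{d=0\}$. On $\{d>0\}$ put $\bar\xi=(Dw_1+Dw_2)/2$. Then
$$Dw_1+D\psi=(1-\eta)Dw_1+\eta\bar\xi+\tfrac d2D\eta,\qquad Dw_2-D\psi=(1-\eta)Dw_2+\eta\bar\xi-\tfrac d2D\eta.$$
A nonnegative convex function is Lipschitz on $B_1(\xi)$ with constant at most its supremum on $B_2(\xi)$. Hence (F) gives
$$|G(\xi+\zeta)-G(\xi)|\le C|\zeta|(1+G(\xi))\qquad(|\zeta|\le1).\tag{2.1}$$
Use (2.1) to remove the terms $\pm\frac d2D\eta$, and then apply convexity. ∎

## 3. A Liouville theorem

**Proposition 3.** *Let $G=G(z)$ be convex and satisfy (F). Let $v$ be a local minimizer for $G$ on $\mathbb R^n$. Suppose that, for some $A>0$ and $a\in(0,1)$,*
$$\operatorname{osc}_{B_R(y)}v\le AR^a\qquad\text{for all }y\in\mathbb R^n,\ R\ge1.$$
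*Then $v$ is constant.*

*Proof.* By Lemma 1(a),
$$\langle G(Dv)\rangle_{B_R(y)}\le CR^{(a-1)p}\qquad(y\in\mathbb R^n,\ R\ge1).\tag{3.1}$$

For $\theta\in(0,1)$, the points $(1-\theta)\xi+\theta\zeta$ and $\theta\xi+(1-\theta)\zeta$ have midpoint $(\xi+\zeta)/2$. Estimate $G$ at the first point by convexity and at the second by (F). This gives
$$2G\Big(\frac{\xi+\zeta}2\Big)\le(1-\theta+C\theta^p)G(\xi)+CG(\zeta).$$
Since $p>1$, a small fixed $\theta$ yields
$$\Delta(\xi,\zeta)\ge c_1G(\xi)-C_1G(\zeta),\qquad c_1>0.\tag{3.2}$$

Define the open sets $S(\delta,\rho)=\{y:\operatorname{osc}_{B_\rho(y)}v>\delta\}$. We claim that for all $\delta>0$ and $\rho\ge1$ there are $\delta_*>0$, $\rho_*\ge1$ and $C$ such that
$$|S(\delta,\rho)\cap B_R|\le\frac CR\,|S(\delta_*,\rho_*)\cap B_{4R}|\qquad\text{for all large }R.\tag{3.3}$$
Applying this $n+1$ times gives $|S(\delta,\rho)\cap B_R|\le C/R$. So every $S(\delta,\rho)$ is empty, and $v$ is constant. It remains to prove (3.3).

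*Lower bound.* Let $y\in S(\delta,\rho)$. By Lemma 1(b), $\inf_k\langle|v-k|\rangle_{B_{2\rho}(y)}\ge2\delta_*$, with $\delta_*>0$ independent of $y$.

For $k\in\mathbb R$, the function $k+\operatorname{sign}(v-k)(|v-k|-\delta_*)_+$ differs from $v$ by at most $\delta_*$. Its mean oscillation on $B_{2\rho}(y)$ is therefore at least $\delta_*$. Apply Poincaré's inequality to it, and use $|z|\le s+C_sG(z)$ with a small $s>0$. We obtain
$$\int_{B_{2\rho}(y)\cap\{|v-k|>\delta_*\}}G(Dv)\ge e_0>0,\tag{3.4}$$
with $e_0$ independent of $y$ and $k$.

For $\ell\ge4\rho$ put
$$\mathcal D(x)=\frac1{|B_\ell|}\int_{B_\ell}\mathbf 1_{\{|v(x+h)-v(x)|>\delta_*\}}\,\Delta(Dv(x),Dv(x+h))\,dh.$$
For $x\in B_{2\rho}(y)$, restrict this integral to $x'=x+h\in B_{\ell/2}(y)$. Integrate first in $x$, using (3.2) and (3.4) with $k=v(x')$. Then integrate in $x'$, using (3.1). The result is
$$\int_{B_{2\rho}(y)}\mathcal D\ge2^{-n}\big(c_1e_0-C|B_{2\rho}|\ell^{(a-1)p}\big).$$
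Fix $\ell$ so large that the right side is positive. Integration in $y$ gives, for $R\ge2\rho$,
$$|S(\delta,\rho)\cap B_R|\le C\int_{B_{2R}}\mathcal D.\tag{3.5}$$

*Upper bound.* Let $|h|<\ell$ and $v_h=v(\cdot+h)$, so that $|v_h-v|\le A(2\ell)^a$. Let $\eta$ be a cutoff between $B_{2R}$ and $B_{3R}$ with $|D\eta|\le2/R$. For large $R$, Lemma 2 applies to the pairs $(v+\delta_*,v_h)$ and $(v_h+\delta_*,v)$. By minimality, the brackets have nonpositive integrals. With $U_h=\{|v_h-v|>\delta_*\}$ we get
$$\int_{B_{2R}\cap U_h}\Delta(Dv,Dv_h)\le\frac CR\int_{B_{3R}\cap U_h}\big(1+G(Dv)+G(Dv_h)\big).$$

Put $\rho_*=\ell+2$. For a.e. $x\in B_{3R}\cap U_h$ we have $B_1(x)\subset S(\delta_*,\rho_*)\cap B_{4R}$. By Fubini's theorem and (3.1), the last integral is at most
$$\int_{S(\delta_*,\rho_*)\cap B_{4R}}\big\langle1+G(Dv)+G(Dv_h)\big\rangle_{B_1(y)}\,dy\le C|S(\delta_*,\rho_*)\cap B_{4R}|.$$
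Averaging in $h$ and using (3.5) proves (3.3). ∎

## 4. Proof of Theorem A

### 4.1 An initial estimate under (C1)

Under (F) and (C1), $u$ is a quasiminimizer of $\int\varphi(x,|Du|)\,dx$. We use two published results for such quasiminimizers under (A1).

* By [HHK, Theorem 1.1], $\varphi(\cdot,|Du|)\in L^{1+s}_{\rm loc}$ for some $s>0$.
* By [HHL], $u$ is continuous. Moreover, nonnegative quasiminimizers satisfy $\sup_{Q_r}w\le C(\inf_{Q_r}w+r)$ on small cubes with $\int_{Q_{2r}}\varphi(x,|Dw|)\le1$.

By the usual iteration, the second result gives $a_0>0$ such that
$$\operatorname{osc}_{B_{\theta r}(y)}u\le C\theta^{a_0}\big(\operatorname{osc}_{B_r(y)}u+r\big)\qquad(0<\theta<1),\tag{4.1}$$
for small $r$, locally uniformly in $y$.

**Lemma 4.** *Assume (F) and (C1), and put $\gamma=ns/(1+s)$. For small $r$, locally uniformly in $x$,*
$$\varphi\big(x,r^{-1}\operatorname{osc}_{B_r(x)}u\big)\le Cr^{-n+\gamma}.$$

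*Proof.* Define $\tau(r)$ by $\varphi(x,\tau(r))=r^{-n+\gamma}$. For $r\le r_0$ small, (A1) gives $\varphi(y,\tau(r))\ge r^{-n+\gamma}/L$ on $B_r(x)$. Hölder's inequality gives $\langle\varphi(\cdot,|Du|)\rangle_{B_r(x)}\le Cr^{-n+\gamma}$. Since $t\le\tau+\tau\varphi(y,t)/\varphi(y,\tau)$, it follows that $\langle|Du|\rangle_{B_r(x)}\le C\tau(r)$.

For $y\in B_{r/2}(x)$, compare $u(y)$ with $\langle u\rangle_{B_{\theta r/2}(y)}$ by (4.1). Compare this average with $\langle u\rangle_{B_r(x)}$ by Poincaré's inequality. We get
$$\operatorname{osc}_{B_{r/2}(x)}u\le C\theta^{a_0}\big(\operatorname{osc}_{B_r(x)}u+r\big)+C_\theta r\tau(r).$$
Let $J(r)=\operatorname{osc}_{B_r(x)}u/(r\tau(r))$. Since $\tau(r/2)\ge\tau(r)\ge1$, a small fixed $\theta$ gives $J(r/2)\le J(r)/2+C$. As $J$ is bounded on $[r_0/2,r_0]$, it is bounded on $(0,r_0]$. ∎

### 4.2 The blow-up

Now assume (C1) or (C2). Fix a ball $B\Subset\Omega$. Put $M=\operatorname{osc}_Bu<\infty$ and $d(x)=\operatorname{dist}(x,\partial B)$. Define the sublevel sets and their polars by
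$$K(x,\lambda)=\{z:\Phi(x,z)\le\lambda\},\qquad K^\circ(x,\lambda)=\{h:h\cdot z\le1\text{ for all }z\in K(x,\lambda)\}.$$
For $\lambda\ge1$ and $0<\mu\le1$, assumption (F) gives
$$B_{c\lambda^{-1/p}}\subset K^\circ(x,\lambda)\subset B_{C\lambda^{-1/q}},\qquad K^\circ(x,\mu\lambda)\supset\mu^{-1/q}K^\circ(x,\lambda).\tag{4.2}$$

Call $(x,\lambda,\varepsilon)\in B\times[1,\infty)\times(0,\infty)$ *bad* if the oscillation of $u$ on $B\cap(x+\varepsilon K^\circ(x,\lambda))$ exceeds $\varepsilon$. In that case $\varepsilon<M$. Fix $N\ge1$ and give each triple the *score* $\varepsilon(\lambda d(x)^q)^N$.

It suffices to show that the scores of bad triples are bounded. Indeed, for $x$ in a compact subset of $B$ and a large constant $S$, no triple $(x,\lambda,S\lambda^{-N})$ is then bad. By (4.2), for large $\lambda$ the oscillation of $u$ on the ball of radius $cS\lambda^{-N-1/p}$ about $x$ is at most $S\lambda^{-N}$. This is Hölder continuity with exponent $N/(N+1/p)$, and $N$ is arbitrary.

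Suppose the scores are unbounded. Among the bad triples with $\lambda\le j$, choose $(x_j,\lambda_j,\varepsilon_j)$ whose score $s_j$ is at least half the supremum, which is finite. Then $s_j\to\infty$. Hence $\lambda_jd(x_j)^q\to\infty$ and $\lambda_j\to\infty$.

John's ellipsoid theorem gives symmetric positive definite matrices $T_j$ with
$$T_j\overline B_1\subset K^\circ(x_j,\lambda_j)\subset\sqrt n\,T_j\overline B_1.$$
Under (C1) we take $T_j=t_j^{-1}I$, where $\varphi(x_j,t_j)=\lambda_j$. Put
$$X_j(y)=x_j+\varepsilon_jT_jy,\qquad u_j=\frac{u\circ X_j-c_j}{\varepsilon_j},\qquad F_j(y,z)=\frac{F(X_j(y),T_j^{-1}z)}{\lambda_j}.$$
Here $c_j$ is chosen so that $\langle u_j\rangle_{B_1}=0$. Define $\Phi_j$ from $\Phi$ in the same way.

By (4.2), $\|\varepsilon_jT_j\|/d(x_j)\to0$. So on any fixed ball, $u_j$ is a local minimizer for $F_j$ when $j$ is large. By construction,
$$\operatorname{osc}_{B_{\sqrt n}}u_j>1,\qquad 1\le\Phi_j(0,z)\le n^{q/2}\quad(|z|=1).\tag{4.3}$$

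**Step 1: the integrands become autonomous.** We claim that there is $M_0\ge4$ such that, for every $R\ge1$,
$$M_0^{-1}\le\Phi_j(y,z)\le M_0\qquad(y\in B_R,\ |z|=1,\ j\text{ large}),\tag{4.4}$$
$$\int_{B_R}\int_{B_R}\sup_{|z|\le R}|F_j(y,z)-F_j(y',z)|\,dy\,dy'\to0.\tag{4.5}$$

Under (C1), put $r_j=\varepsilon_j/t_j\to0$. Badness gives $\operatorname{osc}_{B_{r_j}(x_j)}u>r_jt_j$, so $\lambda_j\le Cr_j^{-n+\gamma}$ by Lemma 4. For $B^j=X_j(B_R)$ and large $j$,
$$1\le\varphi^-_{B^j}(t_j)\le\varphi^-_{B^j}(Rt_j)\le R^q\lambda_j\le|B^j|^{-1+\gamma/(2n)}.$$
Thus (A1) gives (4.4), and the mean oscillation condition gives (4.5).

Under (C2), let $0\ne y\in B_R$. Then $X_j(y)-x_j\in MR\,K^\circ(x_j,\lambda_j)$. If $\zeta\cdot(X_j(y)-x_j)=1$, then $2MR\zeta\notin K(x_j,\lambda_j)$, and so $F(x_j,\zeta)\ge c_R\lambda_j$. On the other hand, $F(x_j,T_j^{-1}z)\le C_R\lambda_j$ for $|z|\le R$. Condition (C2) with $A=C_R/c_R$ gives $F_j(y,z)-F_j(0,z)\to0$ uniformly for $y\in B_R$ and $|z|\le R$. Together with (4.3), this proves both claims.

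**Step 2: the limit function.** Fix $y\in\mathbb R^n$ and $\mu\in(0,1]$. For large $j$, the triple $(X_j(y),\mu\lambda_j,4\mu^{-N}\varepsilon_j)$ has score greater than $2s_j$, and $1\le\mu\lambda_j\le j$. So it is not bad.

By (4.4), $K^\circ(X_j(y),\lambda_j)\supset M_0^{-1}T_jB_1$. By (4.2), the oscillation of $u_j$ on the ball of radius $4M_0^{-1}\mu^{-N-1/q}$ about $y$ is therefore at most $4\mu^{-N}$. Hence
$$\limsup_j\operatorname{osc}_{B_R(y)}u_j\le CR^a\qquad(y\in\mathbb R^n,\ R\ge1),\qquad a=\frac N{N+1/q}<1,$$
with $C$ independent of $y$ and $R$.

By Lemma 1(a), the energies of $u_j$ are locally bounded. A subsequence converges to some $v$, weakly in $W^{1,p}_{\rm loc}$ and strongly in $L^q_{\rm loc}$. The limit satisfies the growth hypothesis of Proposition 3. It is nonconstant by (4.3) and Lemma 1(b). We may also assume that $F_j(y,Du_j)\,dy$ converges weakly-$*$ to a Radon measure $\nu$.

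**Step 3: the limit integrand.** Let $f_j(z)=\langle F_j(\cdot,z)\rangle_{B_1}$, and let $G_j$ be its convex envelope. The function $\Psi_j(z)=\langle\Phi_j(\cdot,z)\rangle_{B_1}$ belongs to $\mathcal C$, and $L^{-1}\Psi_j\le G_j\le f_j\le L\Psi_j$.

Along a subsequence, $\Psi_j$ and $G_j$ converge locally uniformly. The limit $G$ of $G_j$ is convex and satisfies (F) with a larger constant. By (4.5), for every $R$,
$$\sup_{|z|\le R}|F_j(\cdot,z)-f_j(z)|\to0\quad\text{in }L^1_{\rm loc}.\tag{4.6}$$

*Lower bound.* Let $\ell\le G$ be affine. On a bounded set of $y$, (4.4) and $p>1$ give $F_j(y,z)\ge\ell(z)$ for $|z|\ge R_\ell$ and large $j$. For $|z|\le R_\ell$, the same inequality holds up to an error tending to zero in $L^1_{\rm loc}$, by (4.6). So
$$\liminf_j\int_EF_j(y,Du_j)\ge\int_E\ell(Dv)$$
for every bounded measurable $E$. Now $G$ is a countable supremum of affine functions. Partitioning a ball and using monotone convergence, we obtain
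$$\int_{B_\rho}G(Dv)\le\liminf_j\int_{B_\rho}F_j(y,Du_j).\tag{4.7}$$

*Recovery sequences.* Let $W$ be bounded and open, and let $\xi\in\mathbb R^n$. We claim that there are Lipschitz functions $\psi_j$, compactly supported in $W$, with
$$\|\psi_j\|_\infty\to0,\qquad\limsup_j\int_WF_j(y,\xi+D\psi_j)\le G(\xi)|W|.\tag{4.8}$$

Since $f_j$ is continuous and superlinear, there is a finite convex combination $\xi=\sum\theta_i\xi_i$, with $\theta_i>0$, such that $G_j(\xi)=\sum\theta_if_j(\xi_i)$. At each $\xi_i$, the function $f_j$ agrees with an affine function supporting $G_j$ at $\xi$. By uniform superlinearity, the $\xi_i$ are bounded independently of $j$.

Now use the lamination lemma [Da, Lemma 3.11] inductively. In the scalar case it applies to any two gradients. For every $\epsilon>0$ it gives a Lipschitz $\psi$, compactly supported in $W$, such that:

* $|\psi|\le\epsilon$ and $|\xi+D\psi|\le1+\max|\xi_i|$;
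* $\xi+D\psi=\xi_i$ on disjoint sets of measure at least $(\theta_i-\epsilon)|W|$.

Taking $\epsilon=\epsilon_j\to0$ sufficiently fast and using (4.6) proves (4.8).

**Step 4: $v$ is a local minimizer for $G$.** Let $w-v$ have compact support in $B_R$, with $G(Dw)\in L^1_{\rm loc}$. We work in $B_{R+2}$. Truncating at $\pm\|v\|_{L^\infty(B_{R+2})}$, we may assume that $w$ is bounded.

There are uniformly bounded, continuous, piecewise affine functions $w^k$ with $w^k\to w$ and $G(Dw^k)\to G(Dw)$ in $L^1(B_{R+1})$. To obtain them, first mollify, using Jensen's inequality and generalized dominated convergence. Then interpolate on a fine regular triangulation.

Choose $\rho\in(R,R+1)$ with $\nu(\partial B_\rho)=0$. For small $\tau>0$, let $A_\tau=B_{\rho+\tau}\setminus\overline B_\rho$, and let $\eta$ be a cutoff between $B_\rho$ and $B_{\rho+\tau}$. Modify $w^k$ by (4.8) on the intersection of each open simplex with $B_\rho$, and separately with $A_\tau$. Call the result $w_j^k$. Comparing $u_j$ with $\eta w_j^k+(1-\eta)u_j$ gives
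$$\int_{B_\rho}F_j(y,Du_j)\le\int_{B_\rho}F_j(y,Dw_j^k)+C\int_{A_\tau}\Big[F_j(y,Du_j)+F_j(y,Dw_j^k)+g\big(|D\eta||w_j^k-u_j|\big)\Big].$$
Let $j\to\infty$ and then $k\to\infty$. By (4.7), (4.8) and the equality $w=v$ on $A_\tau$,
$$\int_{B_\rho}G(Dv)\le\int_{B_\rho}G(Dw)+C\nu(\overline{A_\tau})+C\int_{A_\tau}G(Dv).$$
Letting $\tau\to0$ proves minimality.

Proposition 3 now says that $v$ is constant, contradicting Step 2. This proves Theorem A. ∎

## 5. Proof of Theorem B

### 5.1 Improvement of a two-point estimate

Let $G=G(z)$ satisfy (F) and (P). For $a,b\ge0$,
$$(a^\kappa-b^\kappa)^2\le C_\kappa(a^\kappa+b^\kappa)\Big(a^\kappa+b^\kappa-2\big(\tfrac{a+b}2\big)^\kappa\Big).$$
To see this, take $a=1+s$ and $b=1-s$ by homogeneity. Both sides are then comparable to $s^2$. With (P), this gives
$$(G(\xi)-G(\zeta))^2\le C_\kappa(G(\xi)+G(\zeta))\Delta(\xi,\zeta).\tag{5.1}$$

Define the cone functions $H_\mu(y)=\max\{y\cdot z:G(z)\le\mu\}$. Then $G(DH_\mu)\le\mu$ a.e. For $\mu\ge1$ and $0<\delta\le1$, (F) and (2.1) give
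$$H_\mu(y)\ge c\mu^{1/q}|y|,\qquad\operatorname{Lip}H_\mu\le C\mu,\qquad H_{\mu+\delta}(y)\ge H_\mu(y)+c\delta\mu^{-1}|y|.\tag{5.2}$$

**Proposition 5.** *There are $b,\sigma_0\in(0,1)$, depending only on $n,p,q,L,\kappa$, with the following property. Let $0<\sigma\le\sigma_0$, $\Lambda=\sigma^{-b}$ and $1\le\lambda\le\Lambda$. Let $w$ be $\Lambda$-Lipschitz on $B_1$, and assume:*

*(a) $\int_{B_1}G(Dw)\le\int_{B_1}G(Dw+D\psi)+\sigma^{2n+2}$ for all $\Lambda^2$-Lipschitz $\psi$ compactly supported in $B_1$;*

*(b) $w(y)-w(x)\le H_\lambda(y-x)+\sigma$ for $x,y\in B_1$.*

*Then $w(y)-w(x)\le H_{\lambda+1/\Lambda}(y-x)+\sigma/8$ for $x,y\in B_{1/2}$.*

*Proof.* The letter $\Pi$ denotes quantities of the form $C\Lambda^C$, where $C$ depends only on $n,p,q,L,\kappa$. Only finitely many occur. Choosing first $b$ and then $\sigma_0$ small, we can make every $\Pi\sigma$ as small, and $\Lambda$ as large, as needed.

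Put $k=2n+2$, $e=\sigma^k$, $\tau=\sigma/16$ and $\delta=1/((k+1)\Lambda)$. For $0\le i\le k$ define
$$\mu_i=\lambda+(i+1)\delta,\qquad\rho_i=\frac78-\frac i{4k},$$
$$Z_i(x,y)=\big(w(y)-w(x)-H_{\mu_i}(y-x)-\tau\big)_+,\qquad I_i=\int_{B_{\rho_i}}\int_{B_1}Z_i(x,y)\,dy\,dx.$$
By (b) and (5.2), $Z_i\le\sigma$ and $Z_i$ is $C\Lambda$-Lipschitz. Moreover, there is $r=\Pi\sigma<1/(8k)$ such that
$$Z_i(x,y)>0\ \Longrightarrow\ \tau/\Lambda\le|x-y|\le r.\tag{5.3}$$

We claim that
$$I_{i+1}\le\Pi\sigma(I_i+e)\qquad(0\le i<k).\tag{5.4}$$
Let $\rho=(\rho_i+\rho_{i+1})/2$, and put
$$U=\{(x,y)\in B_\rho\times B_1:Z_i(x,y)>0\},\qquad U'=\{(x,y)\in U:G(Dw(x))>\mu_{i+1}\}.$$

*Comparison with translates.* For $|h|\le r$, apply Lemma 2 with $w_1=w+H_{\mu_i}(h)+\tau$, $w_2=w(\cdot+h)$, and a cutoff between $B_\rho$ and $B_{\rho_i}$. Here $d(x)=Z_i(x,x+h)$. By (a), each bracket has integral at most $e$. Integrating in $x$ and $h$ gives
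$$\iint_U\Delta(Dw(x),Dw(y))\,dx\,dy\le\Pi(I_i+e).\tag{5.5}$$

*Comparison with cones.* For $x\in B_\rho$ let $A_x=\{y:Z_i(x,y)>0\}$. By (5.3), $\psi=-Z_i(x,\cdot)$ is admissible in (a). On $A_x$ we have $Dw+D\psi=DH_{\mu_i}(\cdot-x)$. Hence
$$\int_{A_x}G(Dw)\le\mu_i|A_x|+e.$$

Suppose $G(Dw(x))>\mu_{i+1}$, and put $t(y)=G(Dw(x))-G(Dw(y))$. Then $\int_{A_x}t\ge\delta|A_x|-e$. Since $t^2\ge2\delta t-\delta^2$, inequality (5.1) gives
$$\delta^2|A_x|-2\delta e\le\int_{A_x}t^2\le\Pi\int_{A_x}\Delta(Dw(x),Dw(y))\,dy.$$
Integrating over these $x$ and using (5.5), we get
$$|U'|\le\Pi(I_i+e).\tag{5.6}$$

*Integration along rays.* Fix $y$. For a.e. unit vector $\omega$, consider the Lipschitz function $s\mapsto Z_{i+1}(y-s\omega,y)$, which vanishes at $s=0$. Where it is positive, its derivative is a.e.
$$Dw(y-s\omega)\cdot\omega-H_{\mu_{i+1}}(\omega).$$
This is at most $\Lambda$, and it is nonpositive if $G(Dw(y-s\omega))\le\mu_{i+1}$.

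Suppose $x=y-t\omega\in B_{\rho_{i+1}}$ and $Z_{i+1}(x,y)>0$. Then $t\le r$, and the segment $[x,y]$ lies in $B_\rho$. Using $Z_{i+1}\le Z_i$ and (5.3), we obtain
$$Z_{i+1}(x,y)\le\Lambda\int_{\tau/\Lambda}^r\mathbf 1_{U'}(y-s\omega,y)\,ds.$$
Integrate in $x$, using polar coordinates about $y$, and then in $y$. This gives
$$I_{i+1}\le\Lambda r^n(\Lambda/\tau)^{n-1}|U'|\le\Pi\sigma|U'|.$$
With (5.6), this proves (5.4).

Since $I_0\le C$, iteration gives $I_k\le\Pi\sigma^{2n+2}$. Note that $\mu_k=\lambda+1/\Lambda$ and $\rho_k=5/8$. If the conclusion failed, then $Z_k>\tau$ at some point of $B_{1/2}\times B_{1/2}$. The Lipschitz bound on $Z_k$ would then give $I_k\ge\sigma^{2n+1}/\Pi$. This forces $\Pi\sigma\ge1$, a contradiction. ∎

### 5.2 Iteration

Let $x_0$ range over a compact subset of $\Omega$. All constants below are uniform in $x_0$, and $B_R=B_R(x_0)$. Put $G=F(x_0,\cdot)$ and $\vartheta=\beta/(2m)$. By (H), for small $R$,
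$$|F(x,z)-G(z)|\le CR^{\beta/2}\qquad(x\in B_{2R},\ |z|\le R^{-\vartheta}).\tag{5.7}$$
Choose $\theta>0$ and then $\epsilon>0$ such that
$$(2n+2)\theta<\beta/2,\qquad2b\theta<\vartheta,\qquad2\epsilon q<\min\{b\theta,\ \vartheta(p-1),\ 1/2\}.$$

By Theorem A, $u\in C^{0,1-\epsilon}_{\rm loc}$. Let $\bar u=u*\varrho_s$ be a standard mollification at scale $s=R^2$. For $y\in B_{2R}$,
$$|D\bar u(y)|+s^{-1}|u(y)-\bar u(y)|\le CR^{-2\epsilon},\qquad\langle F(\cdot,Du)\rangle_{B_s(y)}\le CR^{-2\epsilon q}.\tag{5.8}$$
The second estimate follows from Lemma 1(a).

We show that $\bar u$ almost minimizes the $G$-energy. Let $x\in B_R$, and let $\ell$ be an affine function supporting $G$ at $D\bar u(x)$. Then $\ell(0)\le0$ and $|D\ell|\le CR^{-2\epsilon q}$. So for small $R$ and $|z|\ge R^{-\vartheta}$,
$$\ell(z)\le L^{-2}|z|^p\le F(y,z).$$
Together with (5.7), this gives $\ell(z)\le F(y,z)+CR^{\beta/2}$ for all $z$ and all $y\in B_{2R}$. Put $z=Du(y)$, average against $\varrho_s(x-y)$, and integrate in $x$. We obtain
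$$\int_{B_R}G(D\bar u)\le\int_{B_{R+s}}F(x,Du)+CR^{n+\beta/2}.$$

Now let $\psi$ be compactly supported in $B_R$, with $|D\bar u+D\psi|\le R^{-\vartheta}$ there. Let $\eta$ be a cutoff between $B_R$ and $B_{R+s}$, and compare $u$ with $\eta\bar u+(1-\eta)u+\psi$. The annulus $B_{R+s}\setminus B_R$ is covered by $C(R/s)^{n-1}$ balls of radius $s$. By (5.8), the competitor's energy there is at most $CR^{n+1-2\epsilon q}\le CR^{n+\beta/2}$. Using (5.7) in $B_R$, we conclude that
$$\int_{B_R}G(D\bar u)\le\int_{B_R}G(D\bar u+D\psi)+CR^{n+\beta/2}.$$

Put $w(y)=\bar u(x_0+Ry)/R$, $\sigma=R^\theta$ and $\Lambda=R^{-b\theta}$. By the choice of exponents, for $R\le R_0$ small, $w$ is $\Lambda$-Lipschitz and satisfies hypothesis (a) of Proposition 5. Also $|u-\bar u|\le R^{1+\theta}/100$ on $B_R$.

Let $\mathcal P(R,\lambda)$ be the statement
$$u(y)-u(x)\le H_\lambda(y-x)+\tfrac12R^{1+\theta}\qquad\text{for all }x,y\in B_R.$$
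It implies hypothesis (b) for $w$. Since $\frac18+\frac2{100}\le2^{-2-\theta}$, Proposition 5 gives
$$\mathcal P(R,\lambda)\ \Longrightarrow\ \mathcal P(R/2,\lambda+R^{b\theta})\qquad(R\le R_0,\ 1\le\lambda\le R^{-b\theta}).$$

By (5.8) and (5.2), $\mathcal P(R_0,\lambda_0)$ holds with $\lambda_0=CR_0^{-2\epsilon q}\ge1$. Since $2\epsilon q<b\theta$, we can take $R_0$ so small that
$$\lambda_0+\sum_{i\ge0}(2^{-i}R_0)^{b\theta}\le R_0^{-b\theta}.$$
By induction, $\mathcal P(2^{-i}R_0,R_0^{-b\theta})$ holds for every $i$. Hence $\operatorname{osc}_{B_R(x_0)}u\le CR$ for all $R\le R_0$, uniformly in $x_0$. This proves Theorem B. ∎

## 6. Proof of Theorem C

Once $Du$ is bounded, the usual freezing argument applies. We use the following estimate of Lieberman [Li1, Lemma 5.1].

> Let $\Theta>0$ be such that $\Theta(t)/t^{p_1}$ is nondecreasing and $\Theta(t)/t^{q_1}$ is nonincreasing, with $1<p_1\le q_1$. Let $G\in C^1(\mathbb R^n)\cap C^2(\mathbb R^n\setminus\{0\})$ satisfy $G(0)=0$, $DG(0)=0$ and $D^2G(z)\approx\Theta(|z|)|z|^{-2}I$. Then a bounded minimizer $v$ in $B_r$ satisfies
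> $$\big\langle|Dv-\langle Dv\rangle_{B_\rho}|\big\rangle_{B_\rho}\le C(\rho/r)^{\alpha_0}\qquad(\rho\le r/2).$$
> The exponent $\alpha_0>0$ depends only on $n$ and the structure constants. The constant $C$ depends also on $\Theta(1)$ and a bound for $\langle G(Dv)\rangle_{B_r}$.

By Theorem B, $|Du|\le\Lambda$ near $\overline{\Omega'}$ for some $\Lambda\ge1$. Fix $x_0\in\Omega'$ and a small $r$, and put $G_0=F(x_0,\cdot)$. Integrating (E) along rays gives $|DG_0(z)|\le CG_0(z)/|z|$ for $|z|\le3\Lambda$. So in that range $G_0(z)\approx\Theta(|z|)$, where $\Theta(t)=\Phi(x_0,te_1)$.

If $\sup E_\Lambda<\infty$, this holds on $\mathbb R^n$ with constants independent of $\Lambda$, and we take $G=G_0$. Otherwise take
$$G=\chi G_0+A(|z|-\Lambda)_+^2,$$
where $\chi$ is a smooth cutoff between $B_{2\Lambda}$ and $B_{3\Lambda}$ and $A$ is large. In this case redefine $\Theta(t)=\Theta(\Lambda)t^2/\Lambda^2$ for $t>\Lambda$. In both cases $D^2G\approx\Theta(|z|)|z|^{-2}I$ a.e.

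Next, replace $G(z)$ by an average of $G(Tz)$ against a smooth probability density on matrices $T$ close to $I$. This makes $G$ smooth away from $0$ and preserves the Hessian bounds up to fixed factors. We can arrange that $|DG-DG_0|\le r$ on $\overline B_\Lambda$.

By (E), $D_zF(x,\cdot)$ is uniformly $C^{0,\gamma_0}$ on $B_{\Lambda+1}$, with $\gamma_0=\min\{1,p-1\}$. Difference quotients with step $r^{\beta/2}$, together with (H), give
$$|D_zF(x,z)-DG(z)|\le Cr^{\beta_1}\qquad(x\in B_r(x_0),\ |z|\le\Lambda),\qquad\beta_1=\beta\gamma_0/2.$$

Let $v$ minimize the $G$-energy in $B_r=B_r(x_0)$ with boundary values $u$. Then $v$ is bounded and $\langle G(Dv)\rangle_{B_r}\le C$. Testing both Euler–Lagrange equations with $u-v$ gives
$$\big\langle(DG(Du)-DG(Dv))\cdot(Du-Dv)\big\rangle_{B_r}\le Cr^{\beta_1}.$$
Since $|Du|\le\Lambda$, the integrand is at least $c\min\{|Du-Dv|^{\bar q},|Du-Dv|\}$, where $\bar q=\max\{q,2\}$. Thus $\langle|Du-Dv|\rangle_{B_r}\le Cr^{\beta_2}$ with $\beta_2=\beta_1/\bar q$. Therefore
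$$\big\langle|Du-\langle Du\rangle_{B_\rho}|\big\rangle_{B_\rho}\le C(\rho/r)^{\alpha_0}+C(r/\rho)^nr^{\beta_2}.$$
Take $\rho=r^{1+\beta_2/(2n)}$ and apply Campanato's criterion. The resulting exponent depends only on $n,\alpha_0,\beta_2$. ∎

## 7. Proof of Theorem D

Let $f$ be the even convex function with $f(0)=0$ and $f(2^k)=4^k$ for $k\in\mathbb Z$, affine between consecutive nodes. Its slope on $[2^k,2^{k+1}]$ is $s_k=3\cdot2^k$, and $\partial f(2^{k+1})=[s_k,2s_k]$. Put $G(z)=f(z_1)+z_2^2$, so that $|z|^2\le G\le\frac98|z|^2$. We construct a gradient and a divergence-free field that approximately climb the staircase graph of $\partial f$.

Take $\chi\in C_c^\infty(-\frac18,\frac18)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac1{16},\frac1{16}]$. For $r\le\frac1{16}$ define
$$\psi_r(x)=\chi(x_2/r)\int_{-\infty}^{x_1}\big[\chi(t/r^3)-r^2\chi(t/r-\tfrac14)\big]\,dt,\qquad W_r(x)=(\partial_1\psi_r,-\partial_2\psi_r)(x_2,x_1).$$
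Both are supported in $B_r$, and $\operatorname{div}W_r=0$. The fields $D\psi_r$ and $W_r$ equal $e_1$ on $B_{r^4}$. They stay within $Cr^2$ of the segment $[0,e_1]$, and their derivatives are bounded by $Cr^{-3}$.

Let $r_{i+1}=r_i^4$ with $r_0$ small. On $\Omega=B_1$ put
$$u=x_1+\sum_{k\ge0}2^k\psi_{r_{2k}},\qquad V=s_0e_1+\sum_{k\ge0}s_kW_{r_{2k+1}}.$$
The series converge in $W^{1,2}$ and $L^2$ respectively, and $\operatorname{div}V=0$. On the annulus $r_{i+1}\le|x|<r_i$,
$$(Du,V)=\begin{cases}\big(2^k(e_1+D\psi_{r_i}),\ s_ke_1\big),&i=2k,\\\big(2^{k+1}e_1,\ s_k(e_1+W_{r_i})\big),&i=2k+1.\end{cases}$$
Thus $Du$ is unbounded near $0$, and $(Du,V)$ lies within $C2^kr_i^2$ of the graph of $\partial G$.

Let $G^*$ be the convex conjugate of $G$, and put $d=G(Du)+G^*(V)-V\cdot Du$. For small $r_0$, on this annulus,
$$0\le d\le C4^kr_i^2\le r_i\le|x|^{1/4}.$$
Outside $B_{r_0}$ we have $d=0$. Define $F(0,\cdot)=G$ and, for $x\ne0$,
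$$F(x,z)=\max\{G(z),\ V(x)\cdot z-G^*(V(x))+d(x)\}.$$

This integrand is convex in $z$. Since $|V|\ge2$, $G^*(V)\ge\frac29|V|^2$ and $d\le\frac1{16}$, the affine term is at most $V\cdot z-\frac19|V|^2\le\frac94|z|^2$. Hence $|z|^2\le F\le3|z|^2$.

At $z=Du(x)$ the two terms in the maximum agree. So $V(x)\in\partial_zF(x,Du(x))$. Since $\operatorname{div}V=0$, the function $u$ is a local minimizer.

It remains to check the dependence on $x$. We have $0\le F-G\le|x|^{1/4}$. Also $|Du|+|V|+|D^2u|+|DV|\le C|x|^{-4}$, so $|D_xF|\le C|x|^{-8}(1+|z|)$ a.e. For small $|x-y|$, use the first bound if $|x|\le|x-y|^{1/16}$, and the derivative bound otherwise. This gives
$$|F(x,z)-F(y,z)|\le C|x-y|^{1/64}(1+|z|).$$
So (F), (C1) and (H) hold and $F(x,\cdot)$ is convex, but $u$ is not Lipschitz near $0$. ∎

## References

[BB] P. Bousquet, L. Brasco, *Lipschitz regularity for orthotropic functionals with nonstandard growth conditions*, Rev. Mat. Iberoam. 36 (2020).

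[BBL] P. Bousquet, L. Brasco, C. Leone, *Singular orthotropic functionals with nonstandard growth conditions*, Rev. Mat. Iberoam. 40 (2024).

[BBLV] P. Bousquet, L. Brasco, C. Leone, A. Verde, *On the Lipschitz character of orthotropic p-harmonic functions*, Calc. Var. PDE 57 (2018).

[CEG] M. Crandall, L. C. Evans, R. Gariepy, *Optimal Lipschitz extensions and the infinity Laplacian*, Calc. Var. PDE 13 (2001).

[CFP] G. Cupini, N. Fusco, R. Petti, *Hölder continuity of local minimizers*, J. Math. Anal. Appl. 235 (1999).

[CM] G. Cupini, A. P. Migliorini, *Hölder continuity for local minimizers of a nonconvex variational problem*, J. Convex Anal. 10 (2003).

[Da] B. Dacorogna, *Direct Methods in the Calculus of Variations*, 2nd ed., Springer, 2008.

[De] F. Demengel, *Regularity properties of viscosity solutions for fully nonlinear equations on the model of the anisotropic p-Laplacian*, Asymptot. Anal. 105 (2017).

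[DM] C. De Filippis, G. Mingione, *The sharp growth rate in nonuniformly elliptic Schauder theory*, Duke Math. J. 174 (2025).

[FFM] I. Fonseca, N. Fusco, P. Marcellini, *An existence result for a nonconvex variational problem via regularity*, ESAIM Control Optim. Calc. Var. 7 (2002).

[Gia] M. Giaquinta, *Growth conditions and regularity, a counterexample*, Manuscripta Math. 59 (1987).

[Giu] E. Giusti, *Direct Methods in the Calculus of Variations*, World Scientific, 2003.

[HHK] P. Harjulehto, P. Hästö, A. Karppinen, *Local higher integrability of the gradient of a quasiminimizer under generalized Orlicz growth conditions*, Nonlinear Anal. 177 (2018).

[HHL] P. Harjulehto, P. Hästö, M. Lee, *Hölder continuity of ω-minimizers of functionals with generalized Orlicz growth*, Ann. Sc. Norm. Super. Pisa 22 (2021); arXiv:1906.01866.

[HLO] P. Hästö, M. Lee, J. Ok, *Mean oscillation conditions for nonlinear equation and regularity results*, arXiv:2504.02159.

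[HO1] P. Hästö, J. Ok, *Maximal regularity for local minimizers of non-autonomous functionals*, J. Eur. Math. Soc. 24 (2022); arXiv:1902.00261.

[HO2] P. Hästö, J. Ok, *Regularity theory for non-autonomous partial differential equations without Uhlenbeck structure*, Arch. Ration. Mech. Anal. 245 (2022).

[HO3] P. Hästö, J. Ok, *Regularity theory for non-autonomous problems with a priori assumptions*, Calc. Var. PDE 62 (2023).

[IL] H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990).

[Li1] G. Lieberman, *The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations*, Comm. PDE 16 (1991).

[Li2] G. Lieberman, *Gradient estimates for anisotropic elliptic equations*, Adv. Differential Equations 10 (2005).

[LOS] M. Lee, J. Ok, B. Stroffolini, *Lipschitz regularity for orthotropic functionals with general growth*, arXiv:2607.04773.

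[Ok] J. Ok, *Regularity of elliptic systems with Uhlenbeck structure*, arXiv:2611.08635.

[Si] L. Simon, *Schauder estimates by scaling*, Calc. Var. PDE 5 (1997).
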